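# Sharp bounds on the fluctuations of the Shannon capacity in Rayleigh and Rice models of wireless communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible fluctuations of the Shannon capacity $C$ of an array of $n_{\rm T}$ transmitters and $n_{\rm R}$ receivers. For uncorrelated scattering, any line-of-sight component and any signal-to-noise ratio, we prove that $\sqrt{{\rm var}[C]}/\langle C\rangle\le 1/\sqrt{n_{\rm T}n_{\rm R}}$. Allowing also arbitrary transmitter and receiver correlations, we prove that ${\rm var}[C]\le\psi'(1)+\dots+\psi'(m)<2+\ln m$, where $m=\min(n_{\rm T},n_{\rm R})$ and $\psi'$ is the trigamma function. Both bounds are optimal for every array size, and both extend from the variance to all convex measures of spread.

---

The rate at which a multiple-antenna link can carry information is measured by its Shannon capacity [1,2],
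$$C=\ln\det(1+tHH^\dagger),\qquad t=\rho/n_{\rm T}.\tag{1}$$
Here $\rho>0$ is the signal-to-noise ratio and $C$ is in nats. Put $m=\min(n_{\rm T},n_{\rm R})$, $n=\max(n_{\rm T},n_{\rm R})$, $a=n-m$ and $N=mn$. Transposing if necessary, we take the channel matrix $H$ to be $m\times n$. Let $G$ be a *standard* matrix of this size, meaning that its entries are independent circular complex Gaussians of zero mean and unit variance. The Rayleigh model is $H=G$. The Rice model is $H=M+G$, with a fixed line-of-sight matrix $M$. The correlated Rice model is $H=M+AGB$, with fixed square matrices $A$ and $B$; it also covers any fixed input covariance and coloured noise.

How far can $C$ stray from its mean? Stäring, Eriksson and Mehlig [3] expressed ${\rm var}[C]$ in the Rayleigh model as a double integral over the two-point function of the Laguerre ensemble. Evaluating it for several square arrays, they concluded that $\langle C\rangle$ is typical even for few antennae, and more so at larger $\rho$. The generating function of $C$ is known as a determinant in the Rayleigh and Rice models [4,5], and in terms of a Painlevé transcendent in the former [6]. Gaussian limits for large arrays have been obtained with correlations, line of sight and non-Gaussian entries [7–11], and the regimes of small and large $\rho$ are treated in [12,13].

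The exact formulae must be evaluated channel by channel, and for square arrays the corrections to the large-$n$ limit grow with $\rho$ [6,14]. The Gaussian Poincaré inequality holds at every size, but the bound it gives directly, ${\rm var}[C]\le mt/2$, diverges with $\rho$. To our knowledge the worst case over channels and signal-to-noise ratios has not been determined.

Here we determine it. Write $X\preceq X'$ if $\langle\varphi(X)\rangle\le\langle\varphi(X')\rangle$ for every convex $\varphi$. Let $\gamma_j$ be independent variables with densities $x^{j-1}e^{-x}/\Gamma(j)$, and let $\psi=\Gamma'/\Gamma$. *In the Rice model, for all $m$, $n$, $M$ and $\rho$,*
$$\frac{C}{\langle C\rangle}\preceq\frac{\gamma_N}{N},\qquad\text{so that}\qquad\frac{\sqrt{{\rm var}[C]}}{\langle C\rangle}\le\frac1{\sqrt{n_{\rm T}n_{\rm R}}},\tag{2}$$
$$C-\langle C\rangle\preceq\sum_{j=a+1}^{n}[\ln\gamma_j-\psi(j)],\qquad\text{so that}\qquad{\rm var}[C]\le\sum_{j=a+1}^n\psi'(j).\tag{3}$$
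*In the correlated Rice model, for all $m$, $n$, $M$, $A$, $B$ and $\rho$,*
$$C-\langle C\rangle\preceq\sum_{j=1}^{m}[\ln\gamma_j-\psi(j)],\qquad\text{so that}\qquad{\rm var}[C]\le\sum_{j=1}^m\psi'(j).\tag{4}$$

None of these bounds can be improved. For $M=0$, equality is approached in (2) as $\rho\to0$, since ${\rm tr}\,GG^\dagger$ is distributed as $\gamma_N$. It is approached in (3) as $\rho\to\infty$, since $\det GG^\dagger$ is distributed as $\gamma_{a+1}\cdots\gamma_n$ [15]. The same limit gives equality in (4) if $A=1$ and $B$ is a projection of rank $m$. These limiting laws are well known [12,13]. What is new is that they dominate every other case.

The proofs start from positivity properties of the eigenvalue density, which yield (3) and then (4). We then show that $\langle C\rangle$ is concave in the eigenvalues of $MM^\dagger$, and deduce (2). Throughout, "increasing" and "decreasing" are meant weakly and in each coordinate. It suffices to consider smooth convex $\varphi$ with $\varphi''$ of compact support, because these include the linear functions and approximate each $(x-c)_+$ uniformly. By continuity we may assume that $A$ and $B$ are invertible and that $MM^\dagger$ has distinct positive eigenvalues.

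Consider the Rice model. Let $\lambda$ and $x$ be the eigenvalues of $MM^\dagger$ and $HH^\dagger$, regarded as points of $\mathcal W=\{0<x_1<\dots<x_m\}$. Put $|x|=\sum_jx_j$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The density of $x$ is [16]
$$p_a(\lambda,x)=e^{-|\lambda|-|x|}\frac{\Delta(x)}{\Delta(\lambda)}K_a(\lambda,x),\qquad K_a=\det[k_a(\lambda_i,x_j)],\qquad k_a(\lambda,x)=\sum_{l\ge0}\frac{\lambda^lx^{l+a}}{l!\,\Gamma(l+a+1)}.\tag{5}$$
We use (5) for all real $a>-1$. By the Cauchy–Binet formula, every minor of $k_a$ with ordered arguments is a positive combination of products of generalised Vandermonde determinants, and so is positive. Also, $\int_0^\infty x^je^{-\lambda-x}k_a\,dx$ is a monic polynomial of degree $j$ in $\lambda$. Andréief's identity therefore shows that $p_a$ is a probability density on $\mathcal W$.

A function $q$ is called MTP$_2$ if $q(x\vee x')q(x\wedge x')\ge q(x)q(x')$, where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. We need two standard facts [17].

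- **(P1)** Under an MTP$_2$ density, increasing functions have non-negative covariance.
- **(P2)** If $q(\lambda,x)$ is jointly MTP$_2$, the average of an increasing function of $x$, with weight proportional to $q(\lambda,\cdot)$, is increasing in $\lambda$.

Their use for Wishart eigenvalues goes back to [18]; for stochastic monotonicity of these eigenvalues see also [19].

That $K_a$ is jointly MTP$_2$ follows from two classical identities. Let primes denote slightly larger arguments, and display only the arguments that change. By Sylvester's identity,
$$K_a(\lambda_i,x_j)K_a(\lambda_i',x_j')-K_a(\lambda_i,x_j')K_a(\lambda_i',x_j)$$
is a product of two ordered minors of $k_a$, of sizes $m+1$ and $m-1$. By the three-term Plücker relation, the corresponding difference for a pair $(x_i,x_j)$ or $(\lambda_i,\lambda_j)$ is a product of two ordered minors of size $m$. Hence all mixed second derivatives of $\ln K_a$ are non-negative. Two points of $\mathcal W\times\mathcal W$, together with their maximum and minimum, span a parallelogram inside this convex set. Integrating the mixed derivative over it gives the MTP$_2$ inequality. Since $\Delta(x)$ is also MTP$_2$ on $\mathcal W$, both (P1) and (P2) apply to (5).

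Next we study the derivative $D=\sum_i\partial/\partial\lambda_i$. For $a>0$ and scalar arguments,
$$k_a=\int_0^xk_{a-1}(\lambda,y)\,dy,\qquad\partial_\lambda k_a=\int_0^x(x-y)\,k_{a-1}(\lambda,y)\,dy.$$
Let $I(x)$ be the box $0<y_1<x_1<y_2<\dots<y_m<x_m$. Extracting the factors $e^{\epsilon x_j}$ and subtracting neighbouring columns gives
$$\det\Big[\int_0^{x_j}e^{\epsilon(x_j-y)}k_{a-1}(\lambda_i,y)\,dy\Big]=\int_{I(x)}e^{\epsilon(|x|-|y|)}K_{a-1}(\lambda,y)\,dy.$$
The terms of order zero and one in $\epsilon$ are
$$K_a=\int_{I(x)}K_{a-1}(\lambda,y)\,dy,\qquad DK_a=\int_{I(x)}(|x|-|y|)\,K_{a-1}(\lambda,y)\,dy.\tag{6}$$

Eq. (6) has two consequences. First, $D\ln K_a$ is the average of $|x|-|y|$ over $I(x)$ with weight $K_{a-1}(\lambda,y)$, so it decreases with $\lambda$ by (P2). The function $K_a/\prod_jx_j^a$ is symmetric under exchange of $\lambda$ and $x$. Therefore
$$S(\lambda,x)=\sum_j\frac{\partial}{\partial x_j}\ln\frac{K_a(\lambda,x)}{\prod_ix_i^a}\quad\text{is decreasing in }x.\tag{7}$$
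This remains true at $a=0$ by continuity.

The second consequence concerns the mean capacity $F(\lambda)=\int p_a(\lambda,x)\,C(x)\,dx$, where $C(x)=\sum_j\ln(1+tx_j)$. Since $D\Delta(\lambda)=0$, eq. (6) gives
$$Dp_a(\lambda,x)=\int_{I(x)}p_{a-1}(\lambda,y)\,\Big[\frac{\Delta(x)}{\Delta(y)}e^{|y|-|x|}\Big]\,(|x|-|y|-m)\,dy.$$
For fixed $y$, the bracket is the density of the eigenvalues $x$ of ${\rm diag}(y)+\xi\xi^\dagger$, with $\xi\in\mathbb C^m$ standard [20]. Indeed, $|\xi_k|^2=-\prod_j(y_k-x_j)/\prod_{l\ne k}(y_k-y_l)$, this map has Jacobian $\Delta(x)/\Delta(y)$, and $|x|-|y|=\|\xi\|^2$. In this representation
$$C(x)=C(y)+\ln(1+Z),\qquad Z=\sum_k\frac{t|\xi_k|^2}{1+ty_k}.$$
Integration by parts gives $\langle(\|\xi\|^2-m)\ln(1+Z)\rangle_\xi=\langle Z/(1+Z)\rangle_\xi$. Hence
$$DF(\lambda)=\int p_{a-1}(\lambda,y)\,\Big\langle\frac Z{1+Z}\Big\rangle_\xi\,dy.$$
Now $Z$ decreases with $y$, so (P2) shows that
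$$\sum_i\frac{\partial F}{\partial\lambda_i}\quad\text{is decreasing in }\lambda.\tag{8}$$
The case $a=0$ follows on letting $a\downarrow0$ in $\int Dp_a\,C\,dx$, by dominated convergence.

We can now prove (3). Let $w_j=tx_j/(1+tx_j)$. By (P1),
$$t\frac{d}{dt}\langle\varphi(C-\langle C\rangle)\rangle={\rm cov}\Big[\varphi'(C-\langle C\rangle),\sum_jw_j\Big]\ge0.\tag{9}$$
As $t\to\infty$, $C-m\ln t$ converges in mean to $\ell=\ln\det HH^\dagger$. Thus $C-\langle C\rangle\preceq\ell-\langle\ell\rangle$.

It remains to remove the line of sight. Take $H=\sigma M+G$ with $0\le\sigma\le1$. Then
$$\sigma\,\partial_\sigma\ell=2\,{\rm Re}\,{\rm tr}[\sigma MH^\dagger(HH^\dagger)^{-1}].\tag{10}$$
We have $|\partial_\sigma\ell|\le{\rm const}\cdot x_1^{-1/2}$. The mean of this bound is finite uniformly in $\sigma$, because the density of $H$ is at most a constant times that of $\sqrt2\,G$. So the averages below are absolutely continuous in $\sigma$ and may be differentiated under the average.

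Replace $M$ by $\tilde M=U_1MU_2$, with independent Haar unitary matrices $U_1,U_2$. This leaves the joint law of $x$ and $\partial_\sigma\ell$ unchanged. The density of $H$ becomes proportional to $e^{-|x|}J$, where
$$J=\big\langle e^{2\sigma\,{\rm Re}\,{\rm tr}\,\tilde MH^\dagger}\big\rangle_{U_1,U_2}\propto\frac{K_a(\sigma^2\lambda,x)}{\Delta(x)\prod_jx_j^a}$$
by (5). The conditional mean of $\sigma\tilde M$ given $H$ is $\nabla\ln J$, where $\nabla$ is the derivative with respect to the conjugate matrix entries. In the singular basis of $H$ this is the diagonal matrix with entries $\sqrt{x_j}\,\partial\ln J/\partial x_j$. The conditional mean of (10) is therefore $2S(\sigma^2\lambda,x)$. By (7) and (P1),
$$\sigma\frac d{d\sigma}\langle\varphi(\ell-\langle\ell\rangle)\rangle=2\,{\rm cov}\big[\varphi'(\ell-\langle\ell\rangle),S(\sigma^2\lambda,x)\big]\le0.$$
Comparing $\sigma=1$ with $\sigma=0$, we obtain
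$$\ell-\langle\ell\rangle\preceq\sum_{j=a+1}^n[\ln\gamma_j-\psi(j)].\tag{11}$$
By dominated convergence of the Gaussian densities, (11) holds for every $M$. This proves (3).

To prove (4), we write $C$ as an average of log-determinants of square matrices. Let $\Xi_1$ and $\Xi_2$ be standard matrices of sizes $m\times m$ and $n\times m$, independent of each other and of $G$. Put
$$\ell_\Xi=\ln|\det(\Xi_1+\sqrt t\,H\Xi_2)|^2.$$
For fixed $H$, the matrix in this determinant is distributed as $(1+tHH^\dagger)^{1/2}\Xi_1$. Hence $\ell_\Xi$ is jointly integrable, $\langle\ell_\Xi\rangle_\Xi=C+{\rm const}$, and
$$C-\langle C\rangle=\big\langle\,\ell_\Xi-\langle\ell_\Xi\rangle_G\big\rangle_\Xi.\tag{12}$$
Now fix $\Xi_1,\Xi_2$ instead. Almost surely $B\Xi_2=UP$, with $U^\dagger U=1$ and $P$ an invertible $m\times m$ matrix. Then
$$\Xi_1+\sqrt t\,(M+AGB)\Xi_2=\sqrt t\,A\,(M'+GU)\,P,$$
where $M'$ does not depend on $G$, and $GU$ is a standard $m\times m$ matrix. The factors $\sqrt t\,A$ and $P$ cancel in $\ell_\Xi-\langle\ell_\Xi\rangle_G$, which therefore obeys (11) with $n=m$. Jensen's inequality applied to (12) gives (4).

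We turn to (2), and return to the Rice model. The function $F$ is smooth and even in each singular value of $M$, so it is a smooth symmetric function of $\lambda\in[0,\infty)^m$. We no longer order the $\lambda_i$. The main step is to show that
$$\frac{\partial F}{\partial\lambda_i}\ge0,\qquad\frac{\partial^2F}{\partial\lambda_i\partial\lambda_j}\ge0\quad(i\ne j).\tag{13}$$
The first inequality is due to Hösli, Kim and Lapidoth [21], and like them we condition on all rows but one.

Take $i=1$ and $M$ diagonal with entries $\sqrt{\lambda_j}$, and put $s=1/t$. Let $h$ be the first row of $H$. Write the remaining rows as $H'=(c,H'')$, where $c$ is their first column. Then $H''$ is an $(m-1)\times(n-1)$ Rice matrix with parameters $\lambda_2,\dots,\lambda_m$. Let $y_k$ be the eigenvalues of $H''H''^\dagger$. In the corresponding eigenbasis, $c$ is standard and independent of $y$. Up to terms not involving $h$, a Schur complement gives
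$$C=\ln(s+hQh^\dagger),\qquad Q=s(s+H'^\dagger H')^{-1}.$$

We insert $\ln z=\int_1^\infty(e^{-(T-1)}-e^{-(T-1)z})\,dT/(T-1)$ and average over $h$. The Gaussian integral is
$$\big\langle e^{-(T-1)hQh^\dagger}\big\rangle_h=\frac{e^{-\lambda_1\eta}}{\det(1+(T-1)Q)}=T^{-a-1}R\,e^{-\lambda_1\eta},$$
where
$$R=\frac{\det(s+{\rm diag}(y)+cc^\dagger)}{\det(sT+{\rm diag}(y)+cc^\dagger)},\qquad\eta=s(T-1)\big[(sT+H'^\dagger H')^{-1}\big]_{11}.$$
A second Schur complement gives
$$\eta=\frac{T-1}\Omega,\qquad\Omega=T+\sum_k|c_k|^2\beta_k,\qquad\beta_k=\frac1{s+y_k/T}.$$
Consequently
$$\frac{\partial F}{\partial\lambda_1}=\Big\langle\int_1^\infty\frac{dT}\Omega\,e^{-s(T-1)}\,T^{-a-1}R\,e^{-\lambda_1\eta}\Big\rangle_{c,y}.$$
From $\Omega-T\partial_T\Omega=s\sum_k|c_k|^2\beta_k^2$ we find $T\Omega\,\partial_T\eta=1+\eta s\sum_k|c_k|^2\beta_k^2$. Thus $\eta$ rises strictly from $0$ to $1$, and can be used as the variable of integration:
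$$\frac{\partial F}{\partial\lambda_1}=\Big\langle\int_0^1d\eta\;e^{-\lambda_1\eta}\,\frac{e^{-s(T-1)}\,T^{-a}R}{1+\eta s\sum_k|c_k|^2\beta_k^2}\Big\rangle_{c,y}.\tag{14}$$
Now increase $y$ at fixed $\eta$ and $c$. Since $\eta$ increases with both $T$ and $y$, the value of $T$ decreases. Every $\beta_k$ then decreases. The ratio $R$ increases, because $T$ decreases and the eigenvalues of ${\rm diag}(y)+cc^\dagger$ increase. So the integrand in (14) is positive and increasing in $y$. Applying (P2) to $H''$ proves (13).

By (13), the Hessian of $F$ has non-negative off-diagonal elements. By (8), its row sums are non-positive. It is therefore negative semidefinite: *the mean capacity is a concave function of $\lambda$.*

We convert this into a bound on a gradient. For an $m\times n$ matrix $Y$ and $v\ge0$ define
$$f(Y,v)=\big\langle\ln\det\big(1+(Y+\sqrt v\,G)(Y+\sqrt v\,G)^\dagger\big)\big\rangle,\qquad\mu(v)=f(0,v).$$
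Then $\langle C\rangle=f(\sqrt t\,M,t)$, and $\mu(t)$ is the mean capacity of the Rayleigh model. From now on $\lambda$ denotes the eigenvalues of $YY^\dagger$, and $g_i(\lambda,v)=\partial f/\partial\lambda_i$. For $v>0$, $f$ equals $F(\lambda/v)$ evaluated at $t=v$, so it inherits (8), (13) and concavity. It also solves the heat equation
$$\partial_vf=Lf,\qquad L=\sum_{k,l}\frac{\partial^2}{\partial Y_{kl}\,\partial\bar Y_{kl}}.$$
Evaluating this at $Y=0$ shows that each $g_i(0,v)$ equals $g_0(v):=\mu'(v)/N$. Hence
$$g_i\ge0,\qquad\sum_ig_i\le mg_0,\qquad(\lambda_i-\lambda_j)(g_i-g_j)\le0,\tag{15}$$
where the last inequality holds because $f$ is symmetric and concave in $\lambda$.

The products $\lambda_ig_i$ are ordered the other way. Indeed, $\det(1+YY^\dagger)$ is a sum of squared moduli of polynomials in $Y$, so its logarithm is plurisubharmonic, and so is $f$. For diagonal $Y$ with entries $e^{\zeta_i}$, $f$ depends only on ${\rm Re}\,\zeta$, and must therefore be convex in the variables $\ln\lambda_i$. Symmetry then gives $(\lambda_i-\lambda_j)(\lambda_ig_i-\lambda_jg_j)\ge0$. Concavity in $\lambda$ gives $\sum_i\lambda_ig_i\le f-\mu$. By Chebyshev's sum inequality and (15),
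$$\|\nabla f\|^2=\sum_i\lambda_ig_i^2\le\frac1m\Big(\sum_ig_i\Big)\Big(\sum_i\lambda_ig_i\Big)\le g_0\,(f-\mu).\tag{16}$$

We use (16) to compare $C$ with a noncentral $\chi^2$ variable. The argument follows the idea of Hajek's comparison theorem for diffusions [22]. For standard $\xi\in\mathbb C^N$ and $\|b\|^2=z$, put
$$X_N(z,\tau)=\|b+\sqrt\tau\,\xi\|^2,\qquad u(z,\tau)=\langle\varphi(X_N(z,\tau))\rangle.$$
The heat equation in $b$ reads $u_\tau=zu_{zz}+Nu_z$. The variable $X_N$ is distributed as $\tau\gamma_{N+l}$, with $l$ Poisson of mean $z/\tau$. Differentiating this mixture gives $u_z=\langle\varphi'(X_{N+1})\rangle$ and $u_{zz}=\langle\varphi''(X_{N+2})\rangle\ge0$.

For $0\le v\le t$ define
$$\Theta(v)=\big\langle u\big(z_v,\mu(v)/N\big)\big\rangle,\qquad z_v=f\big(\sqrt t\,M+\sqrt{t-v}\,G,\;v\big)-\mu(v)\ge0.$$
The functions $u_z$ and $u_{zz}$, and the first two $Y$-derivatives of $f$, are bounded. We may therefore differentiate under the average for $0<v<t$:
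$$\Theta'=\big\langle u_z(\partial_vf-Lf-Ng_0)-u_{zz}\|\nabla f\|^2+g_0u_\tau\big\rangle=\big\langle u_{zz}\,(g_0z_v-\|\nabla f\|^2)\big\rangle.$$
This is non-negative by (16). Since $\Theta(0)=\langle\varphi(C)\rangle$, the inequality $\Theta(0)\le\Theta(t)$ states, with $\mu=\mu(t)$, that
$$C\preceq X_N\big(\langle C\rangle-\mu,\;\mu/N\big),\qquad{\rm var}[C]\le\frac{\mu\,(2\langle C\rangle-\mu)}{N}.\tag{17}$$
Finally, $\frac d{d\tau}u(\langle C\rangle-N\tau,\tau)=zu_{zz}\ge0$; for $N=1$ this ordering appears in [23]. Raising $\tau$ from $\mu/N$ to $\langle C\rangle/N$ gives $C\preceq\langle C\rangle\gamma_N/N$, which proves (2). The intermediate bound (17) is stronger than (2), and is asymptotically exact as $\rho\to0$ for every $M$.

In the Rayleigh model, (15) also yields a bound on the coefficient of variation that improves with $\rho$. The Gaussian covariance identity [24] states that
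$${\rm var}[C]=2\,{\rm Re}\int_0^1dr\,\big\langle{\rm tr}\big[\nabla C(G)^\dagger\,\nabla C(rG+\sqrt{1-r^2}\,G')\big]\big\rangle,$$
with $G'$ an independent copy of $G$. Averaging over $G'$ and substituting $v=t(1-r^2)$ gives
$${\rm var}[C]=\int_0^tdv\,\Big\langle\sum_iw_i\,g_i\big((t-v)x,v\big)\Big\rangle.$$
The $w_i$ and $g_i$ are oppositely ordered, so the sum is at most $g_0\sum_iw_i$. Moreover $\langle\sum_iw_i\rangle=t\mu'$, which is at most $m(1-e^{-\mu/m})$ by Jensen's inequality. Hence
$$\frac{{\rm var}[C]}{\langle C\rangle^2}\le\frac1N\,\frac{d\ln\langle C\rangle}{d\ln\rho}\le\frac1N\,\frac{1-e^{-\langle C\rangle/m}}{\langle C\rangle/m}.\tag{18}$$
The right-hand side decreases from $1/N$ to zero as $\rho$ grows.

Since exponentials are convex, (2)–(4) also bound outage probabilities. Chernoff's inequality and (2) give, in the Rice model,
$${\rm Prob}\big[C\le r\langle C\rangle\big]\le(re^{1-r})^{n_{\rm T}n_{\rm R}},\qquad0<r\le1.\tag{19}$$
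For (3), let $V=\sum_{j=a+1}^n\psi'(j)$ and $0<\theta<a+1$. Then
$$\ln\big\langle e^{-\theta(C-\langle C\rangle)}\big\rangle\le\sum_{j=a+1}^n\sum_{k\ge j}\Big[-\ln\Big(1-\frac\theta k\Big)-\frac\theta k\Big]\le\frac{V\theta^2}{2\,[1-\theta/(a+1)]}.$$
Optimising over $\theta$ as in [25] shows that, with probability at least $1-\varepsilon$,
$$C\ge\langle C\rangle-\sqrt{2V\ln(1/\varepsilon)}-\frac{\ln(1/\varepsilon)}{a+1}.\tag{20}$$
By (4), the same holds in the correlated Rice model with $a$ replaced by $0$ and $V$ by $\sum_{j=1}^m\psi'(j)=\sum_{k\ge1}\min(k,m)/k^2<2+\ln m$.

In summary, the typicality of $\langle C\rangle$ observed in [3] holds for every array, line of sight and signal-to-noise ratio, with the optimal constant $1/\sqrt{n_{\rm T}n_{\rm R}}$. Relative fluctuations are largest in the Rayleigh model at vanishing $\rho$, and absolute fluctuations are largest in the Rayleigh model at infinite $\rho$. Eq. (18) gives a decreasing bound on the coefficient of variation; we have not shown that the coefficient itself is monotone in $\rho$. Eq. (2) does not extend to arbitrary correlations, as matrices $A$ and $B$ of rank one show. Eq. (4) has no such restriction. With four antennae at one end of the link, for example, the standard deviation of $C$ is below $2.5$ bits in every correlated Rice channel, at every power.
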